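\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline\Omega_{#1}\pv{#2}}}
\def\bH{\ensuremath{\overline{\mathsf H}}}
\def\ZZ{\mathbb Z}
\def\go#1{\xrightarrow{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\begin{document}

\title{Equidivisible submonoids of free profinite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \pv H be an extension-closed pseudovariety of groups. We prove
  that the closure of a finitely generated monoid of words in a free
  pro-\bH\ monoid is free pro-\bH\ if and only if it is equidivisible.
  The same holds for every monoid of words whose minimal generating set
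  is \bH-recognizable. For arbitrary \pv H, adding injectivity on
  subgroups gives a characterization of the \bH-recognizable
  \bH-codes. When \pv H is nontrivial, decidable and extension-closed,
  it is decidable whether an \bH-recognizable code is an \bH-code.
\end{abstract}

\maketitle

\section{Introduction}

Relatively free profinite monoids play for a pseudovariety the part
that free monoids play for all monoids, and it is natural to ask how
much of the combinatorics of words survives in them. For the
background on pseudovarieties and on codes we rely on
\cite{RS} and~\cite{BPR}.

A monoid $S$ is \emph{equidivisible} if, whenever $uv=u'v'$ in $S$,
some $t\in S$ satisfies either $u'=ut$ and $v=tv'$, or $u=u't$ and
$v'=tv$. By a theorem of Levi~\cite{Levi}, a submonoid of a free
monoid $A^*$ is free exactly when it is equidivisible. The proof is an
induction on length, which is not available in a profinite monoid.
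Almeida and Costa~\cite{AC17} determined the pseudovarieties whose
free profinite objects are equidivisible. These include, for every
pseudovariety of groups \pv H, the pseudovariety \bH\ of finite
monoids with all subgroups in \pv H. This paper is about the other
half of Levi's theorem: when does equidivisibility imply freeness?

Let $C\subseteq A^+$, and let $\overline C$ be its closure in the free
pro-\pv V monoid \Om AV. We call $C$ a \emph{\pv V-code} if the natural
homomorphism $\Om{\overline C}V\to\Om AV$ is injective. Suppose that
\pv H is extension-closed. Margolis, Sapir and Weil~\cite{MSW} proved
that a finite code $C$ is an \bH-code when $C^*$ is \bH-recognizable,
and deduced irreducibility properties of~\bH. Almeida and
Steinberg~\cite{AS} extended this to rational codes, and thereby
described the \emph{clopen} free pro-\bH\ submonoids. Motivated by
irreducibility and by symbolic dynamics, Almeida's recent
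survey~\cite[Section~6]{Survey} asks for a characterization of the
regular \pv V-codes.

The recognizability of $C^*$ is not necessary, but it cannot simply be
dropped. For the pseudovariety \pv A of aperiodic monoids,
$\{a^2,b\}$ is an \pv A-code (Example~\ref{eg:a2b}). The code
$\{aa,ab,ba,bb\}$ is not one, since $(aa)^\omega(ab)(aa)^\omega$ and
$(aa)^\omega(ba)(aa)^\omega$ have the same image.

We solve Almeida's problem for all pseudovarieties \bH\ and all
\bH-recognizable codes, in particular for all finite codes
(Theorem~\ref{t:main}). Such a code $C$ is an \bH-code if and only if
the closure of $C^*$ is equidivisible and the natural homomorphism is
injective on subgroups. The second condition is redundant precisely for
the extension-closed \pv H (Proposition~\ref{p:sharp}). For those,
Levi's theorem therefore holds for the closures of all finitely
generated submonoids of~$A^*$. For $\bH=\pv A$, for instance, such a
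closure is free pro-aperiodic if and only if it is equidivisible.

The difficulty is that an automaton which decodes $C^*$ may have groups
outside~\pv H, so that its action does not extend continuously to
pseudowords. It does extend to a \emph{discontinuous} homomorphism,
with values in a finite monoid of matrices. We show that
equidivisibility confines the offending groups to the powers of a
single pseudoword, and that such powers have only one decoding. The
description of the \bH-pointlike sets by van Gool and
Steinberg~\cite{GS} then shows that nothing else can go wrong. Two
further ingredients are borrowed: the action of a group of relations on
fixed points, familiar from the theory of codes~\cite[Chapter~9]{BPR},
and the use of factorizations at which no loop can be inserted, as with
the transition edges of~\cite{AC17} and the step points
of~\cite{ACCZ}.

One by-product is a converse of the theorem of Margolis, Sapir and Weil
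when \pv H contains the cyclic groups (Corollary~\ref{c:converse}).
Another is an algorithm to test \bH-codes when \pv H is nontrivial,
decidable and extension-closed (Theorem~\ref{t:decidable}). We do not
obtain an algorithm for~\pv A, although the characterization covers
that case. Nor do we treat pseudovarieties that are not of the
form~\bH, or rational codes that are not \bH-recognizable.

\section{Preliminaries}

Throughout, $A$ is a finite alphabet, \pv H is a pseudovariety of
groups, $\pv V=\bH$, and $F=\Om AV$ is the free pro-\pv V monoid. The
words are isolated in the compact metrizable monoid~$F$, and form a
dense subset. The clopen subsets of $F$ are the closures of the
\pv V-recognizable languages. For $\lambda\in\widehat\ZZ$ and an
element $x$ of a profinite monoid, $x^{\omega+\lambda}$ is the limit of
$x^k$ as $k\to\infty$ and $k\to\lambda$ in~$\widehat\ZZ$. The relation
``is a factor of'' is closed in $F\times F$.

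We use the following known facts.
\begin{enumerate}[(F1)]
\item The \pv V-recognizable languages are closed under
  concatenation~\cite{Straubing}. Hence multiplication in $F$ is an
  open mapping: if $w_n\to uv$, then there are factorizations
  $w_n=u_nv_n$ with $u_n\to u$ and $v_n\to v$ \cite{AC09,ACCZ}.
\item The monoid $F$ is equidivisible. For $a,b\in A$, each of the
  equalities $ua=vb$ and $au=bv$ implies $a=b$ and $u=v$~\cite{AC17}.
\end{enumerate}
A free pro-\pv V monoid over a profinite space is an inverse limit of
finitely generated ones, so by compactness it is equidivisible too.

\begin{Lemma}\label{l:factors}
  The following hold in $F$.
  \begin{enumerate}
  \item A factor of $u_1\cdots u_n$ is a factor of some $u_i$, or has
    the form $u'u_{i+1}\cdots u_{j-1}u''$, where $i<j$, $u'$ is a
    suffix of $u_i$ and $u''$ is a prefix of $u_j$.
  \item If $x^n$ is a factor of $u_1\cdots u_n$, then $x$ is a factor
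    of some $u_i$.
  \item If $w_n\to w$, then each factor of $w$ is a limit of factors
    of the~$w_n$.
  \item A factor of $y^\omega$ is a factor of a finite power of $y$, or
    has the form $y'y^{\omega+\nu}y''$ with $y',y''$ factors of $y$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Statements (1) and (2) follow from equidivisibility by induction
  on~$n$. For (2), note that if $\alpha x^n\beta=u_1\cdots u_n$, then
  either $\alpha x$ is a prefix of $u_1$ or $x^{n-1}\beta$ is a suffix
  of $u_2\cdots u_n$. Statement (3) follows from (F1), and (4) follows
  from (1), (3) and compactness.
\end{proof}

For a finite group $G$, let $K(G)$ be the least normal subgroup with
quotient in~\pv H. An onto homomorphism $G\to G'$ maps $K(G)$ onto
$K(G')$. Given a homomorphism $\rho$ from $A^*$ onto a finite monoid
$S$, a set $P\subseteq S$ is \emph{\pv V-pointlike} if the closures in
$F$ of the languages $\rho^{-1}(s)$, with $s\in P$, have a common point.
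The aperiodic case of the next theorem is due to
Henckell~\cite{Henckell}.

\begin{Thm}[van Gool and Steinberg~\cite{GS}]\label{t:GS}
  The \pv V-pointlike subsets of $S$ form the least subsemigroup of the
  power semigroup of $S$ that contains the singletons, is closed under
  taking subsets, and contains $\bigcup K(G)$ for each of its
  subgroups~$G$. In particular, they are computable if \pv H is
  decidable.
\end{Thm}

\section{Decoding matrices}

Let $N$ be a nontrivial submonoid of $A^*$ whose minimal generating set
$C=(N\setminus\{1\})\setminus(N\setminus\{1\})^2$ is
\pv V-recognizable. This is so when $N$ is finitely generated, when $N$
is \pv V-recognizable, and when $N$ is generated by a
\pv V-recognizable code. Put
\[
  T=\overline N,\qquad \Phi=\Om{\overline C}V,
\]
and let $\sigma\colon\Phi\to T$ be the natural onto homomorphism. We
have $T=\{1\}\cup\overline C\,T$. As $\overline C$ is open and disjoint
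from $CCN$, it is disjoint from $\overline C\,\overline C\,T$.

Fix a continuous homomorphism $\varphi\colon\Phi\to M$ with
$M\in\pv V$. Choose a continuous homomorphism $\psi$ from $F$ onto a
finite monoid that recognizes $\{1\}$ and $\overline C$, and such that
the restriction of $\varphi$ to $\overline C$ factors as
$\bar\varphi\circ\psi$.

We define an automaton with weights in $M$. Its states are the
$r\in\psi(F)$ such that $r\psi(c)\in\psi(C)$ for some $c\in A^+$. For a
state $r$ and a letter $a$, there is
\begin{itemize}
\item an edge from $r$ to $r\psi(a)$, with label $a$ and weight $1$, if
  $r\psi(a)$ is a state;
\item an edge from $r$ to $1$, with label $a$ and weight
  $\bar\varphi(r\psi(a))$, if $r\psi(a)\in\psi(C)$.
\end{itemize}
Every state lies on a closed path at the state~$1$. The weight of a
path is the product of the weights of its edges.

For $w\in F$ and states $p,q$, let $R(w)_{pq}$ be the set of all
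$\mu\in M$ such that $w$ is a limit of labels of paths from $p$ to $q$
of weight~$\mu$. We write $p\go wq$ when this set is nonempty. Thus
$R(w)$ belongs to the finite monoid of matrices over the semiring of
subsets of $M$. Unions and inclusions of matrices are taken entrywise.

\begin{Lemma}\label{l:R}
  The mapping $R$ is a homomorphism. Each set
  $\{w:\mu\in R(w)_{pq}\}$ is closed, so $R(w')\subseteq R(w)$ for all
  $w'$ close enough to $w$. Moreover, $\mu\in R(w)_{pq}$ if and only if
  one of the following holds:
  \begin{enumerate}[(i)]
  \item $\mu=1$ and $q=p\psi(w)$;
  \item $w=c_2\,\sigma(x)\,c_1$ for some $x\in\Phi$ and $c_1,c_2\in F$
    such that $c_2\neq1$, $p\psi(c_2)\in\psi(C)$, $\psi(c_1)=q$ and
    $\mu=\bar\varphi(p\psi(c_2))\varphi(x)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Concatenating paths gives $R(u)R(v)\subseteq R(uv)$. For the reverse
  inclusion, cut the approximating paths using (F1), and pass to a
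  subsequence on which the middle state and the two weights are
  constant. The sets in question are closed by definition. Finally, (i)
  and (ii) describe the limits of the paths that use, respectively, no
  edge and some edge of the second kind. Here we use that $C$ generates
  a dense submonoid of~$\Phi$.
\end{proof}

In particular, $T=\{w:1\go w1\}$, and
\begin{equation}\label{eq:decode}
  \varphi(x)\in R(\sigma(x))_{11}\quad\text{for every }x\in\Phi.
\end{equation}
Call a matrix \emph{single-valued} if each entry has at most one
element. We identify a nonempty entry of such a matrix with its
element. Our goal is to show that all $R(w)$ are single-valued.
Equidivisibility of $T$ enters through the next lemma.

\begin{Lemma}\label{l:loop}
  Suppose that $T$ is equidivisible. If $p\go ur\go vq$ and
  $p\go u{r'}\go vq$, then there is $d\in F$ such that $ud=u$, $dv=v$,
  and either $r\go d{r'}$ or $r'\go dr$.
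\end{Lemma}

\begin{proof}
  First observe that $ct=c't'$, with $c,c'\in\overline C$ and
  $t,t'\in T$, implies $c=c'$ and $t=t'$. This follows from
  equidivisibility, since $\overline C$ is disjoint from
  $\overline C\,\overline C\,T$.

  We may assume $v\neq1$. We may also assume $p=q=1$, by adding finite
  paths at both ends, whose labels can be canceled afterwards by (F2).
  By Lemma~\ref{l:R}, we have $u=t_1c_1$ and $v=c_2t_2$, where
  $t_1,t_2\in T$, $\psi(c_1)=r$, $c_2\ne1$ and $c=c_1c_2\in\overline C$.
  There are similar factorizations for $r'$, which we write with
  primes. Apply equidivisibility to $t_1\cdot ct_2=t_1'\cdot c't_2'$.
  By symmetry, we may assume that $t_1'=t_1t$ and $ct_2=tc't_2'$ for
  some $t\in T$.

  If $t\neq1$, then the observation gives $t=ct'$ and $t_2=t'c't_2'$
  for some $t'\in T$. Then $d=c_2t'c_1'$ satisfies $ud=t_1'c_1'=u$,
  $dv=c_2t_2=v$ and $r\go d{r'}$.

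  If $t=1$, then $t_1=t_1'$, $c=c'$ and $t_2=t_2'$. By (F2) and
  symmetry, we may assume that $c_1'=c_1d$ and $c_2=dc_2'$ for some
  $d\in F$. Again $ud=u$ and $dv=v$, and $r\go d{r'}$ because
  $r\psi(d)=r'$.
\end{proof}

Let $\mathcal R$ be the set of all $w\in F$ such that $R(x)$ is
single-valued for every factor $x$ of $w$.

\begin{Prop}\label{p:products}
  If $T$ is equidivisible, then $\mathcal R$ is a submonoid of $F$
  containing $A$.
\end{Prop}

\begin{proof}
  Clearly $A\cup\{1\}\subseteq\mathcal R$. By
  Lemma~\ref{l:factors}(1), it suffices to show that $R(uv)$ is
  single-valued when $R(u)$ and $R(v)$ are. Suppose that
  $p\go ur\go vq$ and $p\go u{r'}\go vq$. Take $d$ as in
  Lemma~\ref{l:loop}, say with $\kappa\in R(d)_{rr'}$. From $ud=u$ and
  $dv=v$ we get $R(u)_{pr}\kappa=R(u)_{pr'}$ and
  $\kappa R(v)_{r'q}=R(v)_{rq}$. Hence
  $R(u)_{pr}R(v)_{rq}=R(u)_{pr'}R(v)_{r'q}$.
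\end{proof}

We record two more facts. Let $G$ be a group of single-valued matrices,
with identity element $E$. Write $p\,g\,q$ when $g_{pq}\neq\emptyset$.
A state $\gamma$ is \emph{fixed} if $\gamma\,E\,\gamma$. The relation
$E$ is a preorder on the fixed states. We call its equivalence classes
\emph{blocks}, and denote the block of $\gamma$ by $[\gamma]$.

\begin{Lemma}\label{l:blocks}
  Let $g\in G$.
  \begin{enumerate}
  \item If $p\,g\,q$, then $p\,E\,\gamma$ and $\gamma\,g\,q$ for some
    fixed state $\gamma$.
  \item The group $G$ acts on the blocks in such a way that, if
    $[\gamma]g=[\delta]$, then $\gamma\,g\,q$ is equivalent to
    $\delta\,E\,q$ for every state $q$. Comparable blocks in the same
    orbit are equal.
  \item The mapping $h\mapsto h_{\gamma\gamma}$ is a homomorphism from
    the stabilizer of $[\gamma]$ onto a subgroup of $M$.
  \end{enumerate}
\end{Lemma}

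\begin{proof}
  For (1), write $g=E^ng$ with $n$ large and find a repeated state. For
  (2), let $\gamma$ be fixed. By (1) and $E=gg^{-1}$, there is a fixed
  state $\delta$ with $\gamma\,g\,\delta$ and $\delta\,g^{-1}\gamma$.
  The stated equivalence follows. So $G$ permutes the sets
  $\{q:\gamma\,E\,q\}$, which correspond bijectively to the blocks, and
  it preserves inclusion. An orbit of a finite group of order
  automorphisms is an antichain. Statement (3) follows from (2), as the
  matrices are single-valued.
\end{proof}

\begin{Lemma}\label{l:aperiodic}
  Suppose that $\sigma$ is injective on subgroups. If $e\in F$ is
  idempotent and $\mu\in R(e)_{pp}$, then $\mu^{\omega+1}=\mu^\omega$.
\end{Lemma}

\begin{proof}
  We may assume that case (ii) of Lemma~\ref{l:R} holds. Then
  $e=c_2\sigma(x)c_1$, the element $c=c_1c_2$ lies in $\overline C$,
  and $\mu=\varphi(cx)$. The element
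  $\sigma(cx)^{k+1}=c_1e^kc_2\sigma(x)$ does not depend on $k\geq1$.
  So $(cx)^{\omega+1}$ and $(cx)^\omega$ have the same image
  under~$\sigma$, and are therefore equal.
\end{proof}

\section{Decoding infinite powers}

The words converging to $y^\omega$ need not be products of words close
to $y$. The next lemma shows that this can be repaired by passing to a
root of a conjugate of~$y$.

\begin{Lemma}\label{l:root}
  Let $y\in F$ be such that $y^\omega$ is not a factor of $y$. There are
  a factorization $y=y'y''$ and an element $s\in F$ such that
  $\tilde y=y''y'$ is a positive power of $s$ and the following hold.
  \begin{enumerate}
  \item If $w=\tilde y^{\,\omega+\nu}$, then $R(w)$ is the union of the
    matrices $R(s)^{\omega+\lambda}$ over all $\lambda\in\widehat\ZZ$
    such that $s^{\omega+\lambda}=w$.
  \item If \pv H is extension-closed and $s^{\omega+\lambda}=s^\omega$,
    then $\lambda$ is divisible by every power of every prime $p$ with
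    $\ZZ/p\ZZ\in\pv H$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Choose a continuous homomorphism $\theta$ from $F$ onto a finite
  monoid in which $\theta(y^\omega)$ is not a factor of $\theta(y)$.
  Let $I$ be the ideal of words $x$ such that $\theta(y^\omega)$ is a
  factor of $\theta(x)$. The language $Z=I\setminus(AI\cup IA)$, of
  words of $I$ with no proper factor in $I$, is \pv V-recognizable. A
  \emph{mark} of a finite or bi-infinite word is a position at which a
  factor belonging to $Z$ ends.

  Take words $y_i\to y$ with $\theta(y_i)=\theta(y)$, and take $k$ with
  $\theta(y^k)=\theta(y^\omega)$. Then $y_i\notin I$ and $y_i^k\in I$.
  Hence the periodic word $\cdots y_iy_iy_i\cdots$ has marks, and its
  factors in $Z$ are shorter than $(k+1)|y_i|$. A factor in $Z$ that
  ends in a given copy of $y_i$ starts before that copy. By the
  minimality of such factors, the marks in that copy determine prefixes
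  of $y_i$ with distinct images under $\theta$. So there are at most
  $|\theta(F)|$ marks per period.

  Let $\tilde y_i$ be a conjugate of $y_i$ starting at a mark, and let
  $\tilde y_i=z_{i,1}\cdots z_{i,m}$ be its factorization at the marks
  of the periodic word. Passing to a subsequence, we may assume that:
  \begin{itemize}
  \item $m$ does not depend on $i$, and $z_{i,j}\to z_j$ for each $j$;
  \item $\tilde y_i\to\tilde y=y''y'$, where $y=y'y''$;
  \item the number $b$ of marks of the finite word $\tilde y_i^{\,k+1}$
    does not depend on~$i$.
  \end{itemize}
  For $n>k$, the $b$-th mark of $\tilde y_i^{\,n}$ is the end of the
  prefix $\tilde y_i^{\,k+1}$, and the later marks are those of the
  periodic word. Let $m_0$ be the least period of the cyclic sequence
  $(z_1,\ldots,z_m)$, and put $s=z_1\cdots z_{m_0}$. Then
  $\tilde y=s^{m/m_0}$.

  (1) Each of the matrices in the statement is contained in $R(w)$, by
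  Lemma~\ref{l:R}. For the converse, let $\chi$ be a continuous
  homomorphism from $F$ onto a finite monoid that separates distinct
  $z_j$. By Lemma~\ref{l:R}, we may take it so fine that
  $\chi(x')=\chi(x)$ implies $R(x')\subseteq R(x)$, for
  $x\in\{s,\tilde y^{\,k+1}\}$. Given $\ell_0\geq m_0$, let $L$ be the
  set of words that end at a mark and whose factorization
  $x_0x_1\cdots x_\ell$ at the $b$-th and all later marks satisfies:
  \begin{itemize}
  \item $\ell\geq\ell_0$ and $\chi(x_0)=\chi(\tilde y^{\,k+1})$;
  \item the sequence $\chi(x_1),\ldots,\chi(x_\ell)$ begins and ends
    with $\chi(z_1),\ldots,\chi(z_{m_0})$;
  \item there is no $j\geq1$ with $\chi(x_j)\neq\chi(x_{j+m_0})$.
  \end{itemize}
  The words that lead from the end of a word $u$ exactly to the next
  mark form a \pv V-recognizable language, which depends only on the
  syntactic class of $u$ for $A^*Z$. So each condition defining $L$
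  asserts or denies the existence of a factorization into a bounded
  number of factors, taken from one of finitely many tuples of
  \pv V-recognizable languages. By (F1), $L$ is \pv V-recognizable. It
  contains $\tilde y_i^{\,n}$ for all large $i$ and $n$, whence
  $\overline L$ is a neighborhood of~$w$.

  Let $\mu\in R(w)_{pq}$. There is a word $x\in L$ with
  $\chi(x)=\chi(w)$ and $\mu\in R(x)_{pq}$. By the minimality of $m_0$,
  the number $\ell$ in its factorization is a multiple of $m_0$.
  Grouping the factors $m_0$ at a time, we find $n\geq\ell_0/m_0$ such
  that $\chi(s^n)=\chi(w)$ and $\mu\in(R(s)^n)_{pq}$. Now refine $\chi$,
  let $\ell_0$ tend to infinity, and let $\lambda\in\widehat\ZZ$ be an
  accumulation point of the exponents $n$. Then $s^{\omega+\lambda}=w$
  and $\mu\in(R(s)^{\omega+\lambda})_{pq}$.

  (2) Let $h$ be a power of $p$. The number of marks modulo $h$ is
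  computed by the wreath product of $\ZZ/h\ZZ$ with the syntactic monoid
  of $A^*Z$, which lies in \pv V as \pv H is extension-closed. So this
  function extends continuously to~$F$. Its value at
  $\tilde y^{\,\omega+\lambda}$ is $b+m(\lambda-k-1)$. The equality
  $s^{\omega+\lambda}=s^\omega$ implies
  $\tilde y^{\,\omega+\lambda}=\tilde y^{\,\omega}$, so $h$ divides
  $m\lambda$. Since $h$ is an arbitrary power of $p$, the claim follows.
\end{proof}

In the next two propositions we make the following assumption:
\begin{equation}\label{eq:hyp}
  \parbox{.8\textwidth}{$T$ is equidivisible, and either \pv H is
    extension-closed or $\sigma$ is injective on subgroups.}
\end{equation}

\begin{Prop}\label{p:powers}
  Assume \eqref{eq:hyp}. If $y\in\mathcal R$, then
  $y^\omega\in\mathcal R$.
\end{Prop}

\begin{proof}
  We may assume that $y^\omega$ is not a factor of $y$, and use the
  notation of Lemma~\ref{l:root}. We have
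  $y^{\omega+\nu+1}=y'\tilde y^{\,\omega+\nu}y''$. By
  Lemma~\ref{l:factors}(4) and the proof of
  Proposition~\ref{p:products}, it suffices to show that $R(w)$ is
  single-valued for $w=\tilde y^{\,\omega+\nu}$.

  Since $s$ is a factor of $y^2$, all its finite powers lie in
  $\mathcal R$. So the matrices $R(s)^{\omega+\lambda}$ form a cyclic
  group $G$ of single-valued matrices. Its identity is $E=R(s^n)$ for
  some $n\geq1$. Suppose that $w=s^{\omega+\lambda}=s^{\omega+\lambda'}$,
  put $g=R(s)^{\omega+\lambda}$ and $g'=R(s)^{\omega+\lambda'}$, and
  suppose that $p\,g\,q$ and $p\,g'q$. By Lemma~\ref{l:root}(1), we need
  to prove that $g_{pq}=g'_{pq}$.

  Put $w_1=s^{\omega-n}w$, so that $R(w_1)$ contains $g$ and $g'$. Take
  fixed states $\gamma,\gamma'$ with $p\,E\,\gamma\,g\,q$ and
  $p\,E\,\gamma'g'q$. Lemma~\ref{l:loop}, applied to the pair
  $(s^n,w_1)$, gives $d$ with $s^nd=s^n$ and, say,
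  $\gamma\go d{\gamma'}$. Then $\gamma\,E\,\gamma'$, and so
  $\gamma\,g'q$.

  Let $[\gamma]g=[\delta]$ and $[\gamma]g'=[\delta']$. Then
  $\gamma\,g\,\delta\,E\,q$ and $\gamma\,g'\delta'E\,q$.
  Lemma~\ref{l:loop}, now applied to $(w_1,s^n)$, shows in the same way
  that $\delta\,E\,\delta'$ or $\delta'E\,\delta$. By
  Lemma~\ref{l:blocks}(2), we have $[\delta]=[\delta']$. Thus
  $h=g'g^{-1}$ fixes $[\gamma]$.

  We claim that $h_{\gamma\gamma}=E_{\gamma\gamma}$. Note that
  $s^{\omega+\lambda'-\lambda}=s^\omega$, whence
  $h\subseteq R(s^\omega)$. If $\sigma$ is injective on subgroups, the
  claim follows from Lemmas \ref{l:blocks}(3) and~\ref{l:aperiodic}. If
  \pv H is extension-closed, then by Lemma~\ref{l:root}(2) the group
  generated by $h$ has no nontrivial quotient in \pv H. The claim then
  follows from Lemma~\ref{l:blocks}(3), since $M\in\pv V$. Therefore
  \[
    g'_{pq}=E_{p\gamma}h_{\gamma\gamma}g_{\gamma q}
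    =E_{p\gamma}E_{\gamma\gamma}g_{\gamma q}=g_{pq}.\qedhere
  \]
\end{proof}

\section{Groups of decoding matrices}

\begin{Lemma}\label{l:kernel}
  Let $G$ be a group of matrices generated by $g_1,\ldots,g_n$, and let
  $x_1,\ldots,x_n\in F$ satisfy $g_i\subseteq R(x_i)$. Then the closed
  subsemigroup generated by the $x_i$ contains an idempotent $e$ with
  $\bigcup K(G)\subseteq R(e)$.
\end{Lemma}

\begin{proof}
  Let $S$ be the closed subsemigroup of $F\times G$ generated by the
  pairs $(x_i,g_i)$. By Lemma~\ref{l:R}, $(x,g)\in S$ implies
  $g\subseteq R(x)$. A maximal subgroup $\widetilde G$ of the minimum
  ideal of $S$ projects onto $G$. Its projection to $F$ is a pro-\pv H
  group, with identity $e$, say. The kernel of this projection is
  mapped onto a normal subgroup of $G$ with quotient in \pv H. Hence
  $(e,g)\in S$ for every $g\in K(G)$.
\end{proof}

The next result says that groups outside \pv H can only come from
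powers of a single pseudoword.

\begin{Prop}\label{p:groups}
  Assume \eqref{eq:hyp}. Let $Y$ be the subsemigroup of $F$ generated by
  $y_1,\ldots,y_n$, and suppose that $G=R(Y)$ is a group of
  single-valued matrices. Then either $G\in\pv H$, or there is $y\in Y$
  such that all elements of $Y$ are factors of $y^\omega$.
\end{Prop}

\begin{proof}
  Suppose that there is no such $y$. Let $E$ be the identity of $G$, and
  put $K=K(G)$. We first find $z\in Y$ and an idempotent $e\in F$ such
  that
  \begin{equation}\label{eq:marker}
    R(z)=E,\qquad \textstyle\bigcup K\subseteq R(e),\qquad
    z\text{ is not a factor of }e.
  \end{equation}

  For each $i$, some element of $Y$ is not a factor of $y_i$. Taking a
  power of the product of these elements, we get $x\in Y$ with $R(x)=E$
  that is not a factor of any $y_i$. Put $f=x^\omega$. By
  Lemma~\ref{l:factors}(2), $f$ is not a factor of any element of~$Y$.
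  In the same way, we get $x'\in Y$ with $R(x')=E$ that is a factor
  neither of $f$ nor of any $y_i$. Put $z=(x')^3$.

  Since $R(y_i)\subseteq R(fy_if)$, Lemma~\ref{l:kernel} gives an
  idempotent $e$, which is a limit of products of the elements $fy_if$,
  with $\bigcup K\subseteq R(e)$. By Lemma~\ref{l:factors}(1) and~(3),
  each factor of $e$ either has $f$ as a factor, or is a factor of a
  product of three elements of $\{f,y_1,\ldots,y_n\}$. The first
  alternative fails for $z$ because $z\in Y$, and the second fails by
  Lemma~\ref{l:factors}(2). This proves \eqref{eq:marker}.

  Choose a clopen ideal $J$ of $F$ with $z\in J$ and $e\notin J$.
  Approximate $z$ by words, and cut each word at the first letter where
  its product with $e$ enters $J$. In the limit we obtain $z=z_1az_2$,
  with $a\in A$, $ez_1\notin J$ and $ez_1a\in J$. If $ez_1ad=ez_1a$,
  then $d=1$: otherwise, canceling the last letter would put $ez_1$
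  in~$J$.

  Now let $\gamma$ be a fixed state, let $g\in K$, and let
  $[\gamma]g=[\delta]$. By \eqref{eq:marker}, there are states $r,r'$
  with
  \[
    \gamma\go e\gamma\go{z_1a}r\go{z_2}\gamma\go e\gamma
    \qquad\text{and}\qquad
    \gamma\go e\delta\go{z_1a}r'\go{z_2}\delta\go e\gamma .
  \]
  Lemma~\ref{l:loop}, applied to $(ez_1a,z_2e)$, yields $r=r'$, because
  $d$ must be $1$. Hence $\gamma\,E\,\delta$ and $\delta\,E\,\gamma$. So
  $K$ fixes every block.

  The homomorphism $g\mapsto g_{\gamma\gamma}$ is trivial on $K$. If
  $\sigma$ is injective on subgroups, this follows from
  Lemma~\ref{l:aperiodic}. If \pv H is extension-closed, it holds
  because $K$ has no nontrivial quotient in \pv H. By
  Lemma~\ref{l:blocks}, every nonempty entry of $g\in K$ has the form
  $g_{pq}=E_{p\gamma}g_{\gamma\gamma}E_{\gamma q}=E_{pq}$. Thus
  $g\subseteq E$. Likewise $g^{-1}\subseteq E$, and multiplying by $g$
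  gives $E\subseteq g$. So $K$ is trivial, that is, $G\in\pv H$.
\end{proof}

\begin{Lemma}\label{l:saturation}
  Let $W$ be a submonoid of $F$ containing $A$. Suppose that, for each
  subgroup $G$ of $R(W)$, there is $w\in W$ with
  $\bigcup K(G)\subseteq R(w)$. Then, for every $u\in F$, there is
  $w\in W$ with $R(u)\subseteq R(w)$.
\end{Lemma}

\begin{proof}
  Let $\mathcal U$ be the set of all $P\subseteq R(A^*)$ such that
  $\bigcup P$ is contained in a member of $R(W)$. It is a semigroup, it
  contains the singletons, and it is closed under taking subsets. Let
  $\mathcal G$ be a subgroup of $\mathcal U$. The finite semigroup
  \[
    \{(P,g)\in\mathcal G\times R(W):\textstyle\bigcup P\subseteq g\}
  \]
  projects onto $\mathcal G$, and hence so does one of its subgroups
  $\widetilde G$. Let $G$ be the second projection of $\widetilde G$.
  Since $K(\widetilde G)$ projects onto both $K(\mathcal G)$ and $K(G)$,
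  the hypothesis gives $\bigcup K(\mathcal G)\in\mathcal U$. By
  Theorem~\ref{t:GS}, $\mathcal U$ contains all pointlike subsets of
  $R(A^*)$. Finally, $R(u)$ is the union of the pointlike set formed by
  the matrices $g$ such that $u$ is a limit of words with image~$g$.
\end{proof}

\section{Characterization of the codes}

We can now assemble the main result.

\begin{Thm}\label{t:main}
  Let \pv H be a pseudovariety of groups and $\pv V=\bH$. Let $N$ be a
  submonoid of $A^*$ whose minimal generating set $C$ is
  \pv V-recognizable, and let $T$ be the closure of $N$ in \Om AV. The
  following conditions are equivalent:
  \begin{enumerate}
  \item $C$ is a \pv V-code, that is,
    $\sigma\colon\Om{\overline C}V\to T$ is an isomorphism;
  \item $T$ is equidivisible and $\sigma$ is injective on subgroups.
  \end{enumerate}
  If \pv H is extension-closed, then they are also equivalent to each of
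  the following:
  \begin{enumerate}
    \setcounter{enumi}{2}
  \item $T$ is a free pro-\pv V monoid;
  \item $T$ is equidivisible.
  \end{enumerate}
\end{Thm}

\begin{proof}
  We may assume that $N$ is nontrivial. Free pro-\pv V monoids are
  equidivisible, so (1) implies (2) and (3), and (3) implies (4). It
  remains to show that \eqref{eq:hyp} implies (1).

  Let $\varphi\colon\Phi\to M$ be any continuous homomorphism into a
  member of \pv V, and consider the corresponding $R$ and $\mathcal R$.
  By Proposition~\ref{p:products}, $\mathcal R$ is a submonoid
  containing $A$. We check that it satisfies the hypothesis of
  Lemma~\ref{l:saturation}.

  Let $G$ be a subgroup of $R(\mathcal R)$, and write $G=R(Y)$ for a
  finitely generated subsemigroup $Y$ of $\mathcal R$. If $G\in\pv H$,
  there is nothing to check. Otherwise, by Proposition~\ref{p:groups},
  there is $y\in Y$ such that all elements of $\overline Y$ are factors
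  of $y^\omega$. By Proposition~\ref{p:powers}, we have
  $\overline Y\subseteq\mathcal R$. Lemma~\ref{l:kernel} then provides
  $e\in\mathcal R$ with $\bigcup K(G)\subseteq R(e)$.

  By Lemma~\ref{l:saturation}, every matrix $R(u)$ is single-valued. By
  \eqref{eq:decode}, $\sigma(x)=\sigma(x')$ implies
  $\varphi(x)=\varphi(x')$. As $\varphi$ is arbitrary, $\sigma$ is
  injective.
\end{proof}

Suppose that $N$ is free and \pv V-recognizable. Then $N$ is stable:
$u,ut,tv,v\in N$ implies $t\in N$~\cite{BPR}. Since $T$ is clopen,
approximation by words shows that $T$ is stable too. By (F2), $T$ is
then equidivisible. So Theorem~\ref{t:main} contains the sufficient
conditions of \cite{MSW,AS}. It also shows how far they are from being
necessary.

\begin{Cor}\label{c:converse}
  Let $C$ be a \pv V-recognizable \pv V-code. Then each subgroup of the
  syntactic monoid of $C^*$ is cyclic or belongs to \pv H. Hence, if
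  \pv H is extension-closed and contains all finite cyclic groups, then
  a \pv V-recognizable code $C$ is a \pv V-code if and only if $C^*$ is
  \pv V-recognizable.
\end{Cor}

\begin{proof}
  Take $M$ trivial. Then $R(A^*)$ recognizes $C^*$, so it suffices to
  consider a subgroup $G=R(Y)$, where $Y$ is a finitely generated
  semigroup of words. If $G\notin\pv H$, then by
  Proposition~\ref{p:groups} all words of $Y$ are factors of the powers
  of a single word. Two noncommuting words generate a semigroup of
  exponential growth, so the words of $Y$ commute. They are therefore
  powers of a common word, and $G$ is cyclic.
\end{proof}

The hypothesis on \pv H in the second part of Theorem~\ref{t:main}
cannot be weakened.

\begin{Prop}\label{p:sharp}
  If \pv H is not extension-closed, then there is a \pv V-recognizable
  code $C$ that is not a \pv V-code although $\overline{C^*}$ is
  equidivisible.
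\end{Prop}

\begin{proof}
  Take a finite group $G\notin\pv H$ with a normal subgroup $G_0$ such
  that $G_0$ and $G/G_0$ lie in \pv H. Let $\rho\colon A^*\to G$ be an
  onto homomorphism. Then $N=\rho^{-1}(G_0)$ is free and
  \pv V-recognizable, so $T$ is clopen and equidivisible. Suppose that
  its basis $C$ is a \pv V-code.

  The language $\rho^{-1}(1)$ is not \pv V-recognizable. So it suffices
  to choose $\rho$ so that $\rho|_C$ extends continuously to
  $\overline C$: then $\rho|_N$ extends continuously to $T\cong\Phi$,
  which is a contradiction.

  If $\rho|_C$ does not extend, we change the code as follows. Enumerate
  the elements $q_1=1,q_2,\ldots,q_n$ of $G/G_0$, and view them as the
  states of its Cayley automaton. Let $C^k_{ij}$ be the set of labels of
  nonempty paths from $q_i$ to $q_j$ whose intermediate states lie in
  $\{q_1,\ldots,q_k\}$. These languages are \pv V-recognizable by (F1),
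  and each $D_k=C^{k-1}_{kk}$ is a prefix code. The language $D_k^*$,
  which consists of the labels of the closed paths at $q_k$ that stay
  within $\{q_1,\ldots,q_k\}$, is also \pv V-recognizable. So
  $\overline{D_k^*}$ is equidivisible, and $\rho(D_k)\subseteq G_0$.

  Suppose that every $D_k$ is a \pv V-code. We show by induction on $k$
  that $C^k_{ij}\cap\rho^{-1}(g)$ is \pv V-recognizable for all $i,j$
  and all $g\in G$. This is clear for $k=0$. If it holds for $k-1$, then
  $\rho$ extends continuously to $\overline{D_k}$, and hence to the
  clopen set $\overline{D_k^*}$. The case $k$ now follows from (F1) and
  \[
    C^k_{ij}=C^{k-1}_{ij}\cup C^{k-1}_{ik}D_k^*C^{k-1}_{kj}.
  \]
  For $k=n$ we find that $\rho^{-1}(1)$ is \pv V-recognizable, a
  contradiction. So some $D_k$ is a code as required.
\end{proof}

\section{Decidability}

In this section $M$ is trivial, so that the matrices are relations. For
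states $r,r'$, put
\[
  U_{r,r'}=\{u\in F:1\go ur,\ 1\go u{r'}\},\qquad
  U'_{r,r'}=\{v\in F:r\go v1,\ r'\go v1\}.
\]
Consider the following condition.
\begin{itemize}
\item[(D)] Whenever $r\neq r'$ and both $U_{r,r'}$ and $U'_{r,r'}$ are
  nonempty, there is a primitive word $x$ such that
  $U_{r,r'}\subseteq Fx^\omega$, $U'_{r,r'}\subseteq x^\omega F$ and
  $r\go{x^\omega}r'$.
\end{itemize}

\begin{Lemma}\label{l:D}
  For every \pv H, condition {\rm(D)} implies that $T$ is equidivisible.
\end{Lemma}

\begin{proof}
  Let $uv=u'v'$ in $T$. By (F2) and symmetry, we may assume that $u'=ut$
  and $v=tv'$ with $t\in F$. Choose $r$ with $1\go ur\go t1$. If $r=1$,
  then $t\in T$. Otherwise $u\in U_{1,r}$ and $v\in U'_{1,r}$. With $x$
  as in (D), the element $t'=x^\omega t$ lies in $T$ and satisfies
  $u'=ut'$ and $v=t'v'$.
\end{proof}

\begin{Example}\label{eg:a2b}
  Let \pv H be extension-closed with $\ZZ/2\ZZ\notin\pv H$, and let
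  $C=\{a^2,b\}$. Then $C^*$ is not \pv V-recognizable. The automaton has
  two states, $1$ and $r=\psi(a)$. An element of $U_{1,r}$ is a limit of
  words whose final run of $a$'s has even length, and also of words for
  which it has odd length. So it lies in $Fa^\omega$, and dually for
  $U'_{1,r}$. Since $a^\omega$ is a limit of odd powers of $a$,
  condition (D) holds, and $C$ is a \pv V-code.
\end{Example}

Let $W$ be the submonoid of $F$ generated by $A$ and the elements
$x^\omega$ with $x\in A^+$. By Lemma~\ref{l:factors}(2), an idempotent
$e\neq1$ that is a factor of an element of $W$ is a factor of some
$x^\omega$, with $x$ primitive. By Lemma~\ref{l:factors}(4) and
primitivity, $e$ is then the $\omega$-power of a conjugate of~$x$. Thus
\begin{equation}\label{eq:idempotents}
  \text{idempotent factors of elements of $W$ are $\omega$-powers of
    words.}
\end{equation}

\begin{Lemma}\label{l:rank-one}
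  Suppose that \pv H is nontrivial and extension-closed, and that $T$ is
  equidivisible. Then each $R(u)$ is contained in some $R(w)$ with
  $w\in W$.
\end{Lemma}

\begin{proof}
  We apply Lemma~\ref{l:saturation}. Let $G=R(Y)$ be a group outside
  \pv H, where $Y$ is a finitely generated subsemigroup of $W$. Let
  $y\in Y$ be given by Proposition~\ref{p:groups}. If $y^\omega$ is the
  $\omega$-power of a word, then the idempotent given by
  Lemma~\ref{l:kernel} lies in $W$ by \eqref{eq:idempotents}, as needed.
  Suppose that it is not.

  Then $y=y_1x^\omega y_2$, with $y_1,y_2\in W$ and $x$ a primitive
  word. Put $y'=y_1x^\omega x^jy_2$, where $j$ is large and
  $R(x^\omega x^j)=R(x^\omega)$. Such $j$ exist, since $R(x^{\omega+1})$
  lies in a finite group with identity $R(x^\omega)$. We claim that
  $(y')^3$ is not a factor of $y^\omega$.

  Call a factor of a word a \emph{run} if it has length at least $2|x|$,
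  is a factor of a power of $x$, and has a letter on each side whose
  addition destroys the latter property. Let $y(i)$ and $y'(i)$ be the
  words obtained by replacing each exponent $\omega$ by $i!$. For large
  $i$, the powers of $y(i)$ are not all factors of powers of $x$. A run
  in a power of $y(i)$ either has bounded length, or begins and ends
  within bounded distance of ends of the $i!$-th powers. So its length
  is congruent modulo $i!$ to an element of a finite set
  $P\subseteq\ZZ$ that does not depend on~$i$. The word $y'(i)^3$ has a
  run whose length is congruent modulo $i!$ to an element of $P+j|x|$.

  As $j$ is large, $P$ and $P+j|x|$ are disjoint. They remain disjoint
  modulo some $h$ with $\ZZ/h\ZZ\in\pv H$. The words having a run whose
  length is not in $P$ modulo $h$ form a \pv V-recognizable ideal. Its
  closure contains $(y')^3$ but not $y^\omega$, which proves the claim.

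  Since $R(y')=R(y)$, we may apply Proposition~\ref{p:groups} to the
  semigroup generated by $Y$ and $y'$. This gives $z\in W$ such that
  $y^\omega$ and $(y')^3$ are factors of $z^\omega$. By the claim,
  $z^\omega$ is not a factor of $y^\omega$. By
  Lemma~\ref{l:factors}(4), $y^\omega$ is then a factor of a finite
  power of $z$. This contradicts \eqref{eq:idempotents}.
\end{proof}

\begin{Thm}\label{t:decidable}
  Let \pv H be nontrivial and extension-closed. A \pv V-recognizable
  code is a \pv V-code if and only if it satisfies {\rm(D)}. If \pv H is
  decidable, then so is this property.
\end{Thm}

\begin{proof}
  Condition (D) is sufficient by Lemma~\ref{l:D} and
  Theorem~\ref{t:main}. Conversely, suppose that $T$ is equidivisible,
  that $r\neq r'$, and that $U=U_{r,r'}$ and $U'=U'_{r,r'}$ are
  nonempty. By Lemma~\ref{l:rank-one}, both sets meet $W$.

  For $u\in U\cap W$ and $v\in U'\cap W$, Lemma~\ref{l:loop} gives
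  $d\neq1$ with $ud=u$ and $dv=v$. By \eqref{eq:idempotents},
  $d^\omega=x^\omega$ for a primitive word $x$. This word is determined
  by $u$ alone and by $v$ alone, so it depends on neither. In
  particular, $U$ contains no word. By Lemma~\ref{l:rank-one}, every
  finite suffix of an element of $U$ is a suffix of an element of
  $U\cap W$. So the elements of $U$ end with every power of $x$, whence
  $U\subseteq Fx^\omega$. Dually, $U'\subseteq x^\omega F$.

  Since $x$ is primitive and $d^\omega=x^\omega$, the element $d$ lies
  in the closure of $x^+$. From $ud=u$, its length is zero modulo every
  $h$ with $\ZZ/h\ZZ\in\pv H$. As \pv H is nontrivial and
  extension-closed, this forces $d=x^\omega$. So one of
  $r\go{x^\omega}r'$ and $r'\go{x^\omega}r$ holds. We show that the
  first implies the second, which suffices by symmetry.

  The language $x^*$ is star-free, so the words close to $x^\omega$ are
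  powers of $x$. Hence
  \begin{equation}\label{eq:word-power}
    R(x^\omega)=\bigcup\{R(x)^{\omega+\lambda}:
    x^{\omega+\lambda}=x^\omega\}.
  \end{equation}
  Take such a $\lambda$ for which $(r,r')$ belongs to
  $R(x)^{\omega+\lambda}$. Since $u\in Fx^\omega$ and $v\in x^\omega F$,
  there are states $r_0,r_1$ and integers $i,j\geq0$, $\ell\geq1$ with
  \[
    r_0\go{x^\ell}r_0\go{x^i}r,\qquad r'\go{x^j}r_1\go{x^\ell}r_1.
  \]
  Choose $k\equiv\lambda\pmod\ell$ with $r\go{x^k}r'$, and let $\tau$ be
  the resulting path from $r_0$ to $r_1$ with label $x^{i+k+j}$. By
  Lemma~\ref{l:loop} applied to words, a finite path is determined by
  its ends and its label. So the loop at $r_0$ followed by $\tau$ equals
  $\tau$ followed by the loop at $r_1$. Thus $\tau$ runs along the first
  loop, and $r'\go{x^{k'}}r$ whenever $k'\geq0$ and
  $k'\equiv-k\pmod\ell$. Since $x^{\omega-\lambda}=x^\omega$, we get
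  $r'\go{x^\omega}r$. This proves (D).

  It remains to decide (D). The automaton can be computed from $C$, and
  Theorem~\ref{t:GS} tells us which of the sets $U_{p,p'}$ and
  $U'_{p,p'}$ are nonempty. Let $L$ be the set of finite suffixes of
  elements of $U_{r,r'}$. It consists of the words $z$ such that
  $p\go zr$ and $p'\go z{r'}$ for some $p,p'$ with
  $U_{p,p'}\neq\emptyset$. So $L$ is rational and computable.

  We have $U_{r,r'}\subseteq Fx^\omega$ if and only if $U_{r,r'}$
  contains no word and $L$ consists of suffixes of powers of $x$. Both
  conditions are decidable. If $U_{r,r'}$ is nonempty and contains no
  word, then $L$ is infinite, and we can find a subset
  $\alpha\beta^*\gamma$ of $L$ with $\beta\neq1$. The only candidates
  for $x$ are the conjugates of the primitive root of $\beta$. The
  inclusion $U'_{r,r'}\subseteq x^\omega F$ is tested dually. Finally,
  by \eqref{eq:word-power}, $R(x^\omega)$ is the union of the relations
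  $R(x)^{\omega+nh}$ with $n\geq0$, where $h$ is the largest divisor of
  the period of $R(x)$ such that $\ZZ/h\ZZ\in\pv H$.
\end{proof}

Theorem~\ref{t:decidable} applies, for instance, when \pv H consists of
the finite $p$-groups, of the groups of odd order, or of the finite
solvable groups. Its proof uses a nontrivial group to tell
$x^{\omega+j}$ from $x^\omega$. We leave open whether the criterion of
Theorem~\ref{t:main} is decidable for~\pv A.

\begin{thebibliography}{99}

\bibitem{Survey}
J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546, 2025.

\bibitem{AC09}
J.~Almeida and A.~Costa, \emph{Infinite-vertex free profinite
  semigroupoids and symbolic dynamics}, J. Pure Appl. Algebra
\textbf{213} (2009), 605--631.

\bibitem{AC17}
J.~Almeida and A.~Costa, \emph{Equidivisible pseudovarieties of
  semigroups}, Publ. Math. Debrecen \textbf{90} (2017), 435--453.

\bibitem{ACCZ}
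J.~Almeida, A.~Costa, J.~C. Costa, and M.~Zeitoun, \emph{The linear
  nature of pseudowords}, Publ. Mat. \textbf{63} (2019), 361--422.

\bibitem{AS}
J.~Almeida and B.~Steinberg, \emph{Rational codes and free profinite
  monoids}, J. London Math. Soc. (2) \textbf{79} (2009), 465--477.

\bibitem{BPR}
J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and automata},
Cambridge University Press, 2010.

\bibitem{GS}
S.~J. van Gool and B.~Steinberg, \emph{Pointlike sets for varieties
  determined by groups}, Adv. Math. \textbf{348} (2019), 18--50.

\bibitem{Henckell}
K.~Henckell, \emph{Pointlike sets: the finest aperiodic cover of a finite
  semigroup}, J. Pure Appl. Algebra \textbf{55} (1988), 85--126.

\bibitem{Levi}
F.~W. Levi, \emph{On semigroups}, Bull. Calcutta Math. Soc. \textbf{36}
(1944), 141--146.

\bibitem{MSW}
S.~Margolis, M.~Sapir, and P.~Weil, \emph{Irreducibility of certain
  pseudovarieties}, Comm. Algebra \textbf{26} (1998), 779--792.

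\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups},
Springer, 2009.

\bibitem{Straubing}
H.~Straubing, \emph{Aperiodic homomorphisms and the concatenation product
  of recognizable sets}, J. Pure Appl. Algebra \textbf{15} (1979),
319--327.

\end{thebibliography}

\end{document}
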